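\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\BA}{\mathbf A}
\newcommand{\BD}{\mathbf D}
\newcommand{\BH}{\mathbf H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CW}{\mathcal W}
\newcommand{\GH}{\mathfrak H}
\newcommand{\mac}{\mathfrak m_{a.c.}}
\newcommand{\sac}{\sigma_{a.c.}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The spectrum in Smilansky's model]
{A short proof of the Naboko--Solomyak theorem on Smilansky's
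irreversible quantum graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naboko and Solomyak determined the absolutely continuous spectrum of
Smilansky's operator $\BA_\alpha$, with its multiplicity, for every
value of the coupling parameter $\alpha$. We give a short proof of their
theorem. After a finite rank perturbation, the extra branch of the
spectrum which appears for $\alpha\ge\sqrt2$ is governed by one scalar
continued fraction. An explicit approximate solution of the
corresponding recursion shows that this fraction converges up to the
real axis, also in the borderline case $\alpha=\sqrt2$. The same
calculation gives the spectrum of the auxiliary Jacobi matrix. A few
more lines show that $\BA_\alpha$ has no singular continuous spectrum.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Smilansky's model \cite{sm} describes a particle on the line which
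interacts, at the origin, with a harmonic oscillator. Its Hamiltonian
$\BA_\alpha$ acts in $L^2(\R^2)$ as
\begin{equation}\label{expr}
\CA U=-U''_{xx}+\tfrac12\bigl(-U''_{qq}+q^2U\bigr),\qquad x\ne0,
\end{equation}
on functions which are continuous across the line $x=0$ and satisfy
\begin{equation}\label{tran}
U'_x(0+,q)-U'_x(0-,q)=\alpha q\,U(0,q).
\end{equation}
The sign of $\alpha$ is immaterial. We compare $\BA_\alpha$, $\alpha>0$,
with $\BA_0$, and we write $\mu=\sqrt2/\alpha$ throughout.

Smilansky observed that the behaviour of the system changes abruptly at
$\alpha=\sqrt2$. The rigorous theory began with the work of Solomyak
\cite{sol}. The absolutely continuous (a.c.) spectrum was found by Naboko
and Solomyak \cite{ns} in terms of the Jacobi matrix
\begin{gather*}
\CJ_0(\mu):\{C_n\}\mapsto\{d_{n+1}C_{n+1}+(2n+1)\mu C_n+d_nC_{n-1}\},\\
d_n=n^{1/2}(n^2-1/4)^{1/4}\ \ (n\ge1),\qquad d_0=0.
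\end{gather*}
With $\mac$ denoting the multiplicity function of the a.c. spectrum,
their theorem reads
\begin{gather}
\sac(\BA_\alpha)=\sac(\BA_0)\cup\sac(\CJ_0(\mu)),\label{int.1}\\
\mac(E;\BA_\alpha)=\mac(E;\BA_0)+\mac(E;\CJ_0(\mu))\quad
\text{for a.e. }E\in\R.\label{int.2}
\end{gather}
The last term in \eqref{int.2} is the indicator function of the set
\begin{equation}\label{Imu}
I_\mu=\R\ \ (\mu<1),\qquad I_1=(0,\infty),\qquad
I_\mu=\emptyset\ \ (\mu>1).
\end{equation}

The proof in \cite{ns} rests on a representation of the resolvent
through an infinite matrix depending on the spectral parameter. It then
uses Schatten class estimates, theorems on the existence and
invertibility of boundary values of operator-valued analytic functions,
and a formula for the multiplicity as the rank of the jump of a bordered
resolvent. The matrix $\CJ_0(\mu)$ is analyzed by means of the
Birkhoff--Adams asymptotics and subordinacy theory. Later work extended
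the results to two oscillators, by scattering theory \cite{es}, to other
graphs \cite{sol2}, to a particle in a box \cite{gu}, and to other
contact interactions \cite{el}.

Our aim is to prove \eqref{int.1} and \eqref{int.2} without this
machinery. Apart from the basic theory of self-adjoint operators, we
need only the Stieltjes inversion formula and the stability of the a.c.
spectrum under finite rank perturbations. There are two main steps.

First, remove the lowest $m$ levels of the oscillator. Below the energy
$m+1/2$ the remaining operator has a cyclic vector, and its spectral
measure is encoded in one scalar function $g_m(z)$ (Lemma \ref{cyc}).
Thus the extra multiplicity can only be $0$ or $1$.

Second, $g_m$ is a continued fraction generated by maps which do not
increase hyperbolic distances in the upper half-plane. For $\mu\le1$ we
write down an approximate orbit of these maps, with summable errors. It
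follows that $g_m$ is continuous up to $I_\mu$ and has positive imaginary
part there (Lemma \ref{key}). In the borderline case $\mu=1$ the
approximate orbit is simply $\sqrt{n-z}+i\sqrt z$. The same lemma applies
to $\CJ_0(\mu)$.

Several ingredients are borrowed, although we include their proofs. The
reduction to a recurrence system, the summation identity \eqref{flux}
and the removal of finitely many levels are taken from \cite{ns}. The
lower bound in Section \ref{sa} follows the quadratic form argument of
\cite{sol}. Summing hyperbolic errors along an approximate orbit is the
method of Froese, Hasler and Spitzer for discrete Schr\"odinger
operators with bounded potentials, see \cite[Lemma 4.5]{fhs} and
\cite[Section 3]{fhs2}. Our approximate orbits are of WKB type; for the
systematic use of such approximations for Jacobi matrices, see Yafaev
\cite{ya}. The vectors $\Psi_z$ of Section \ref{vec} are the usual
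deficiency elements of extension theory.

Whether $\BA_\alpha$ can have singular continuous spectrum was left open
in \cite{ns}. Its absence is listed among the known facts in
\cite[Section 2]{elt}, but we have not located a proof. We obtain it as
a by-product (Theorem \ref{sc}).

Sections \ref{ode}--\ref{sa} deal with the definitions, the recurrence
system and self-adjointness. The results are stated in Section
\ref{main} and proved in Sections \ref{vec} and \ref{prf}. The matrix
$\CJ_0(\mu)$ is treated in the Appendix.

We write $\N_0=\{0,1,\dots\}$, $\C_+=\{z:\im z>0\}$ and
$[u']=u'(0+)-u'(0-)$. Scalar products are linear in the first argument.
Square roots are principal values.

\section{The system of ODE and its truncations}\label{ode}

Expand $U(x,q)=\sum_{n\ge0}u_n(x)\chi_n(q)$ in the normalized Hermite
functions, and identify $U$ with the sequence $\{u_n\}$. Then
\[
\CA U=\{L_nu_n\},\qquad L_nu=-u''+(n+1/2)u\quad(x\ne0).
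\]
Since $\sqrt2\,q\chi_n=\sqrt{n+1}\,\chi_{n+1}+\sqrt n\,\chi_{n-1}$, the
condition \eqref{tran} means that all the quantities
\[
\Gamma_nU:=\sqrt{n+1}\,u_{n+1}(0)+\sqrt n\,u_{n-1}(0)-\mu[u_n']
\]
vanish.

Fix $m\in\N_0$. Let $\GH_m$ be the Hilbert space of sequences
$U=\{u_n\}_{n\ge m}$ with $\sum\|u_n\|^2_{L^2(\R)}<\infty$. When working
in $\GH_m$, we always set $u_{m-1}=0$. Put
\begin{gather*}
\CW=\{u\in C(\R):\ u|_{\R_\pm}\in H^2(\R_\pm)\},\\
\CD_m=\{U\in\GH_m:\ u_n\in\CW\text{ for all }n,\ \CA U\in\GH_m\}.
\end{gather*}
The operator $\BA^{(m)}$ in $\GH_m$ is the restriction of $\CA$ to the
elements $U\in\CD_m$ with $\Gamma_nU=0$ for all $n\ge m$. As in \cite{ns},
the precise definition of the Hamiltonian is $\BA_\alpha=\BA^{(0)}$.

The operator $\BA_0$ is the orthogonal sum of the operators $\BH_n$ given
by $L_n$ on $H^2(\R)$. Each $\BH_n$ has a.c. spectrum $[n+1/2,\infty)$ of
multiplicity two. Hence $\sac(\BA_0)=[1/2,\infty)$, and
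$\mac(E;\BA_0)=2n$ for $|E-n|<1/2$, $n\in\N_0$.

Call $U$ \emph{finite} if only finitely many $u_n$ are non-zero. If
$U,V\in\CD_m$ and one of them is finite, integration by parts gives
\begin{equation}\label{green}
\mu\bigl((\CA U,V)-(U,\CA V)\bigr)=\sum_{n\ge m}
\bigl(u_n(0)\,\overline{\Gamma_nV}-\Gamma_nU\,\overline{v_n(0)}\bigr).
\end{equation}

Let $z\in\C_+$ and $\zeta_n=\sqrt{n+1/2-z}$. If $V\in\CD_m$ and
$\CA V=zV$, then $v_n=c_ne^{-\zeta_n|x|}$ with some constants $c_n$. We
have $[v_n']=-2\zeta_nc_n$, $\|v_n\|^2=|c_n|^2/\re\zeta_n$ and
$2\re\zeta_n\im\zeta_n=-\im z$. Therefore, with $b_n=2\mu\zeta_n$,
\begin{gather}
\Gamma_nV=\sqrt{n+1}\,c_{n+1}+b_nc_n+\sqrt n\,c_{n-1},\label{gam}\\
\mu\im z\,\|V\|^2=\sum_{n\ge m}|\im b_n|\,|c_n|^2.\label{norm}
\end{gather}

\section{A recurrence system and the matrix $\CJ_0(\mu)$}\label{rec}

\subsection{Preliminaries.}
In this section $b_n(z)$, $n\in\N_0$, are arbitrary continuous functions
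on the closed upper half-plane such that $\im b_n<0$ in $\C_+$ and
\begin{equation}\label{bn}
b_n(z)=2\mu\sqrt n+\mu(1/2-z)n^{-1/2}+O(n^{-3/2}),
\end{equation}
uniformly for bounded $z$. Two choices will be used:
\begin{equation}\label{two}
b_n(z)=2\mu\zeta_n(z)\qquad\text{and}\qquad
b_n(z)=\frac{\mu(2n+1-z)}{\sqrt{n+1/2}}.
\end{equation}
The first is extended from $\C_+$ to $\R$ by continuity.

For $z\in\C_+$ and $f\in\{0,1\}$ consider the system
\begin{equation}\label{sys}
\sqrt{n+1}\,c_{n+1}+b_n(z)c_n+\sqrt n\,c_{n-1}=f\delta_{nm},
\qquad n\ge m,
\end{equation}
where $c_{m-1}=0$. Call a solution \emph{admissible} if
$\sum|\im b_n||c_n|^2<\infty$. By \eqref{bn}, this is equivalent to
$\sum(n+1/2)^{-1/2}|c_n|^2<\infty$. Multiplying \eqref{sys} by
$\overline{c_n}$, summing and taking imaginary parts, we get for any
solution
\begin{equation}\label{flux}
f\im c_m=\sum_{n=m}^N|\im b_n||c_n|^2
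-\sqrt{N+1}\,\im\bigl(c_{N+1}\overline{c_N}\bigr).
\end{equation}

\begin{lem}\label{uni}
Every admissible solution of \eqref{sys} satisfies
\[
f\im c_m=\sum_{n\ge m}|\im b_n||c_n|^2.
\]
In particular, it is zero if $f=0$, and it is unique if $f=1$.
\end{lem}

\begin{proof}
This is Carleman's argument. Put $t_N=\sqrt{N+1}\,|c_{N+1}c_N|$. By the
Cauchy--Schwarz inequality, $\sum t_N/(N+1)<\infty$. Hence $t_N\to0$
along a subsequence, and we pass to the limit in \eqref{flux}.
\end{proof}

\subsection{The continued fraction.}
The next lemma contains all the asymptotic analysis that we need.

\begin{lem}\label{key}
Let $0<\mu\le1$ and $m\in\N_0$. There is a continuous function
$g_m:\C_+\cup I_\mu\to\C_+$ such that, for $z\in\C_+$, the system
\eqref{sys} with $f=1$ has an admissible solution with $c_m=g_m(z)$.
\end{lem}

\begin{proof}
For $n\ge1$ and $\im z\ge0$ put
\[
\varphi_n(w)=\frac n{b_n(z)-w}.
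\]
Let $\rho$ be the distance in $\C_+$ defined by the complete metric
$|dw|/\im w$. The map $\varphi_n$ is the translation $w\mapsto w-b_n$,
which does not decrease $\im w$, followed by the isometry
$w\mapsto-n/w$. So it maps $\C_+$ into itself and does not increase
$\rho$.

1. \emph{An approximate orbit.} Let $K\subset\C_+\cup I_\mu$ be compact.
We define $\tau_n(z)$ so that, for large $n$ and uniformly in $z\in K$,
\begin{equation}\label{appr}
\im\tau_n\ge\delta>0,\qquad
r_n:=\tau_{n+1}+\frac n{\tau_n}-b_n=O(n^{-3/2}).
\end{equation}
If $\mu=1$, take
\[
\tau_n=\sqrt{n-z}+i\sqrt z.
\]
Then $\im\tau_n\to\re\sqrt z>0$ and $n/\tau_n=\sqrt{n-z}-i\sqrt z$. Hence
\[
\tau_{n+1}+\frac n{\tau_n}=\sqrt{n+1-z}+\sqrt{n-z}
=2\sqrt n+\frac{1/2-z}{\sqrt n}+O(n^{-3/2}).
\]
If $\mu<1$, take
\[
\tau_n=\lambda\sqrt{n+s},\qquad\lambda=\mu+i\sqrt{1-\mu^2},\qquad
s=-\frac12+\frac{i\mu z}{\sqrt{1-\mu^2}}.
\]
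Then $\im\tau_n\to\infty$. Since $|\lambda|=1$,
\[
\tau_{n+1}+\frac n{\tau_n}=2\mu\sqrt n
+\frac{\lambda+(\lambda-\bar\lambda)s}{2\sqrt n}+O(n^{-3/2}),
\]
and $\lambda+(\lambda-\bar\lambda)s=\mu(1-2z)$. In both cases
\eqref{appr} follows from \eqref{bn}.

2. \emph{An exact orbit.} By the definition of $r_n$ we have
$\tau_n=\varphi_n(\tau_{n+1}-r_n)$. So \eqref{appr} gives, for large $n$,
\[
\rho\bigl(\varphi_n(\tau_{n+1}),\tau_n\bigr)
\le\rho(\tau_{n+1},\tau_{n+1}-r_n)\le 2|r_n|/\delta=O(n^{-3/2}).
\]
Now fix any $n\ge1$. The $\rho$-distance between consecutive terms of the
sequence
\[
\varphi_n\circ\varphi_{n+1}\circ\dots\circ\varphi_{N-1}(\tau_N),
\qquad N\to\infty,
\]
is at most $\rho(\varphi_N(\tau_{N+1}),\tau_N)=O(N^{-3/2})$. Hence the
sequence converges in $(\C_+,\rho)$, uniformly on $K$. As $K$ is
arbitrary, the limits are continuous functions
$w_n:\C_+\cup I_\mu\to\C_+$. They satisfy $w_n=\varphi_n(w_{n+1})$, that
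is, $w_{n+1}+n/w_n=b_n$.

3. \emph{The solution.} The function $g_m=(b_m-w_{m+1})^{-1}$ is
continuous and takes values in $\C_+$. For $z\in\C_+$ put $c_m=g_m(z)$
and $c_{n+1}=-w_{n+1}c_n/\sqrt{n+1}$, $n\ge m$. This sequence solves
\eqref{sys} with $f=1$, and \eqref{flux} becomes
\[
\im c_m=\sum_{n=m}^N|\im b_n||c_n|^2+|c_N|^2\im w_{N+1}.
\]
The last term is non-negative, so the solution is admissible.
\end{proof}

We shall pass from $g_m$ to spectral measures by means of the following
standard consequence of the Stieltjes inversion formula, see e.g.
\cite[Chapter 3]{te}.

\begin{prop}\label{sti}
Let $\nu\ge0$ be a measure on $\R$ with $\int(1+t^2)^{-1}d\nu<\infty$,
let $P(z)=\int\im z\,|t-z|^{-2}d\nu(t)$ be its Poisson integral, and let
$I$ be an open interval. If $P$ is bounded on $K+i(0,1)$ for every compact
$K\subset I$, then $\nu$ is a.c. on $I$. If $P$ extends continuously to
$\C_+\cup I$, then $d\nu=\pi^{-1}P(E)\,dE$ on $I$.
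\end{prop}

\subsection{The matrix $\CJ_0(\mu)$.}
Applied to the second choice in \eqref{two}, these statements give the
following result. The details are in the Appendix.

\begin{thm}\label{jac}
The matrix $\CJ_0(\mu)$ is essentially self-adjoint on the finite
sequences in $\ell^2(\N_0)$. Its closure, denoted by the same symbol,
satisfies $\mac(E;\CJ_0(\mu))=\mathbf 1_{I_\mu}(E)$ for a.e. $E\in\R$.
\end{thm}

From now until the Appendix, $b_n=2\mu\zeta_n$.

\section{The self-adjoint operators $\BA^{(m)}$}\label{sa}

\begin{thm}\label{sa.t}
Each operator $\BA^{(m)}$ is self-adjoint. If $\mu\ge1$, then
\begin{equation}\label{low}
\BA^{(m)}\ge(1-\mu^{-2})(m+1/2).
\end{equation}
\end{thm}

\begin{proof}
Let $\BA^\bullet$ be the restriction of $\BA^{(m)}$ to finite elements. It
is densely defined. By \eqref{green}, it is symmetric and
$\BA^{(m)}\subset(\BA^\bullet)^*$.

Conversely, let $V\in\Dom(\BA^\bullet)^*$. Test $V$ against the elements
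whose only non-zero component is a function $u_n\in C_0^\infty(\R)$ with
$u_n(0)=0$. Those with $u_n=0$ near the origin show that
$v_n\in H^2(\R_\pm)$ and $(\BA^\bullet)^*V=\CA V$. One with $u_n'(0)=1$
then gives $v_n(0+)=v_n(0-)$. So $V\in\CD_m$. Every finite sequence of
values $u_n(0)$ occurs for some $U\in\Dom\BA^\bullet$, because the jumps
$[u_n']$ can be adjusted independently of these values. Hence
\eqref{green} gives $\Gamma_nV=0$ for all $n\ge m$. Thus
$(\BA^\bullet)^*=\BA^{(m)}$.

By \eqref{gam}, \eqref{norm} and Lemma \ref{uni}, the equation
$\BA^{(m)}V=iV$ implies $V=0$. By complex conjugation, so does
$\BA^{(m)}V=-iV$. Therefore $\BA^\bullet$ is essentially self-adjoint, with
closure $\BA^{(m)}$.

It remains to check \eqref{low} on $\Dom\BA^\bullet$. For $U$ in this
domain,
\[
(\CA U,U)=\sum_n\bigl(\|u_n'\|^2+(n+\tfrac12)\|u_n\|^2\bigr)
+\frac2\mu\re\sum_n\sqrt n\,u_n(0)\overline{u_{n-1}(0)}.
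\]
Use the inequalities $\sqrt n+\sqrt{n+1}\le2\sqrt{n+1/2}$ and
$|u(0)|^2\le\|u'\|\|u\|$. They show that the modulus of the last term is
at most
\[
\frac2\mu\sum_n\sqrt{n+\tfrac12}\,|u_n(0)|^2
\le\sum_n\bigl(\|u_n'\|^2+\mu^{-2}(n+\tfrac12)\|u_n\|^2\bigr).
\]
Since $n\ge m$ and $\mu\ge1$, this gives \eqref{low}.
\end{proof}

\section{The spectrum of $\BA_\alpha$}\label{main}

The first theorem is the main result of \cite{ns} (Theorem 5.1 there).

\begin{thm}\label{main.t}
The equalities \eqref{int.1} and \eqref{int.2} hold for every $\alpha>0$.
Explicitly,
\begin{equation}\label{mult}
\mac(E;\BA_\alpha)=\mac(E;\BA_0)+\mathbf 1_{I_\mu}(E)
\quad\text{for a.e. }E\in\R,
\end{equation}
and
\[
\sac(\BA_\alpha)=
\begin{cases}
[1/2,\infty),&\alpha<\sqrt2,\\
[0,\infty),&\alpha=\sqrt2,\\
\R,&\alpha>\sqrt2.
\end{cases}
\]
\end{thm}

The a.c. spectrum of a self-adjoint operator is the essential closure of
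the set where $\mac>0$. In view of Theorem \ref{jac}, it is therefore
enough to prove \eqref{mult}.

\begin{thm}\label{sc}
For every $\alpha>0$ the singular continuous spectrum of $\BA_\alpha$ is
empty. For $\alpha>\sqrt2$ the spectrum is purely absolutely continuous.
\end{thm}

\section{A cyclic vector for the truncated operator}\label{vec}

Fix $m\in\N_0$, write $\BA=\BA^{(m)}$, and let $\CE$ be the
projection-valued spectral measure of $\BA$. Let $\Phi\in\CD_m$ have the
single non-zero component $-(2\mu)^{-1}|x|e^{-|x|}$, in position $m$. Then
$\Gamma_n\Phi=\delta_{nm}$. For $z\in\C_+$ put
\[
\Psi_z=\Phi-(\BA-z)^{-1}(\CA-z)\Phi,
\]
so that
\begin{equation}\label{psi}
\CA\Psi_z=z\Psi_z,\qquad\Gamma_n\Psi_z=\delta_{nm}.
\end{equation}
Let $\CK$ be the cyclic subspace of $\BA$ generated by $\Psi_i$. Define a
measure $\nu_m$ by $d\nu_m(t)=\mu(1+t^2)\,d(\CE(t)\Psi_i,\Psi_i)$. The
part of $\BA$ in $\CK$ is unitarily equivalent to multiplication by $t$ in
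$L^2(\nu_m)$.

\begin{lem}\label{cyc}
{\rm(a)} For $z\in\C_+$ the system \eqref{sys} with $f=1$ has an
admissible solution, and $\im c_m$ is the Poisson integral of $\nu_m$ at
the point $z$.

{\rm(b)} Let $\Delta$ be a bounded Borel set which lies in
$(-\infty,m+1/2)$ or has Lebesgue measure zero. Then
$\Ran\CE(\Delta)\subset\CK$.
\end{lem}

\begin{proof}
(a) By \eqref{psi}, \eqref{gam} and \eqref{norm}, the values $c_n$ of the
components of $\Psi_z$ at $x=0$ form an admissible solution. Lemma
\ref{uni} and \eqref{norm} give $\im c_m=\mu\im z\,\|\Psi_z\|^2$. Also by
\eqref{psi}, $\Psi_z-\Psi_i\in\Dom\BA$ and
$(\BA-z)(\Psi_z-\Psi_i)=(z-i)\Psi_i$. Hence
$\Psi_z=(\BA-i)(\BA-z)^{-1}\Psi_i$, and
\[
\im c_m=\int\frac{\im z}{|t-z|^2}\,d\nu_m(t).
\]

(b) Since $\CK$ reduces $\BA$, we must show that the reducing subspace
$\CL=\Ran\CE(\Delta)\cap\CK^\perp$ is trivial. As $\Delta$ is bounded,
$\CL\subset\Dom\BA$ and $\BA\CL\subset\CL$. For $U\in\CL$, the definition
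of $\Psi_i$ and \eqref{green} give
\[
0=((\BA+i)U,\Psi_i)=(\CA U,\Phi)-(U,\CA\Phi)=\mu^{-1}u_m(0).
\]

Suppose that $u_{n-1}(0)=u_n(0)=0$ for all $U\in\CL$; we have just seen
this for $n=m$. Let $\BD_n$ be the Dirichlet operator, given by $L_n$ on
$\{u\in\CW:u(0)=0\}$, and let $\CE_n$ be its spectral measure. The
spectrum of $\BD_n$ is $[n+1/2,\infty)$ and is purely a.c., so
$\CE_n(\Delta)=0$. The bounded map $\Pi:U\mapsto u_n$ sends $\CL$ into
$\Dom\BD_n$, and $\BD_n\Pi=\Pi\BA$ on $\CL$. Hence $\Pi$ intertwines the
resolvents of $\BA|_\CL$ and $\BD_n$, and therefore their spectral
measures. It follows that
\[
u_n=\Pi\,\CE(\Delta)U=\CE_n(\Delta)\,\Pi U=0,\qquad U\in\CL.
\]
The condition $\Gamma_nU=0$ now gives $u_{n+1}(0)=0$. By induction, all
components of every $U\in\CL$ vanish.
\end{proof}

\section{Proof of Theorems \ref{main.t} and \ref{sc}}\label{prf}

We use the following special case of the Kuroda--Birman theorem
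\cite[Theorem XI.9]{rs}.

\begin{prop}\label{kb}
If the resolvents of two self-adjoint operators at the point $i$ differ by
an operator of finite rank, then their a.c. parts are unitarily
equivalent.
\end{prop}

\subsection{Proof of Theorem \ref{main.t}.}
For $m\ge1$ put
\[
\widehat\BA^{(m)}=\BH_0\oplus\dots\oplus\BH_{m-1}\oplus\BA^{(m)}.
\]
The conditions $u_0(0)=\dots=u_m(0)=0$ single out the same subspace in
$\Dom\BA_\alpha$ and in $\Dom\widehat\BA^{(m)}$, and on it the two
operators agree. So their resolvents differ by an operator of rank at most
$m+1$. By Proposition \ref{kb},
\begin{equation}\label{split}
\mac(E;\BA_\alpha)=\mac(E;\BA_0)+\mac(E;\BA^{(m)})
\quad\text{for a.e. }E<m+1/2.
\end{equation}

If $\mu>1$, then by \eqref{low} the last term vanishes for
$E<(1-\mu^{-2})(m+1/2)$.

Let $\mu\le1$. By Lemma \ref{cyc}(b), the part of $\BA^{(m)}$ below
$m+1/2$ is unitarily equivalent to the corresponding part of
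multiplication by $t$ in $L^2(\nu_m)$. By Lemmas \ref{cyc}(a), \ref{uni}
and \ref{key}, the Poisson integral of $\nu_m$ is $\im g_m$. Proposition
\ref{sti} gives
\begin{equation}\label{dens}
d\nu_m=\pi^{-1}\im g_m(E)\,dE\quad\text{on }I_\mu,
\end{equation}
and this density is strictly positive. So the last term in \eqref{split}
equals $1$ a.e. on $I_\mu\cap(-\infty,m+1/2)$. If $\mu=1$, it vanishes for
$E<0$ by \eqref{low}.

Letting $m\to\infty$, we obtain \eqref{mult} in all cases. \qed

\subsection{Proof of Theorem \ref{sc}.}
By Lemma \ref{cyc}(b) with $m=0$, the singular subspace of $\BA_\alpha$ is
contained in $\CK$. Thus $\BA_\alpha$ is purely a.c. on every interval on
which $\nu_0$ is a.c. For $\mu\le1$, formula \eqref{dens} holds also for
$m=0$. This settles the case $\mu<1$. It settles $\mu=1$ as well, since
then $\BA_\alpha\ge0$ and the single point $0$ carries no continuous
measure.

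Let $\mu>1$. For the solution of Lemma \ref{cyc}(a), Lemma \ref{uni} gives
$|c_0|\ge|\im b_0||c_0|^2$. Hence $\im c_0\le(2\mu|\im\zeta_0(z)|)^{-1}$,
and by Proposition \ref{sti} the measure $\nu_0$ is a.c. on
$(1/2,\infty)$. For large $m$ we have $\widehat\BA^{(m)}\ge1/2$ by
\eqref{low}. Finite rank perturbations of the resolvent preserve the
essential spectrum, so the spectrum of $\BA_\alpha$ below $1/2$ is
discrete. The singular spectrum is thus carried by a countable set. \qed

\section{Concluding remarks}\label{conc}

The proof explains the appearance of $\CJ_0(\mu)$ in \eqref{int.2}. The
two families of coefficients in \eqref{two} share the expansion
\eqref{bn}, and the only other properties used in Lemma \ref{key} are
continuity and the sign of $\im b_n$. No direct comparison of the two
resolvents is needed.

We have not reproved the results on the number and asymptotics of the
eigenvalues of $\BA_\alpha$ for $\alpha<\sqrt2$, which are summarized in
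\cite[Theorem 5.2]{ns}. They play no part in Theorem \ref{main.t}.

\appendix
\section{Proof of Theorem \ref{jac}}\label{app}

Take the second choice of $b_n$ in \eqref{two}, and $m=0$. The
substitution $C_n=(n+1/2)^{-1/4}c_n$ gives
\[
\bigl((\CJ_0(\mu)-\mu z)C\bigr)_n=(n+1/2)^{1/4}
\bigl(\sqrt{n+1}\,c_{n+1}+b_n(z)c_n+\sqrt n\,c_{n-1}\bigr).
\]
For $z\in\C_+$, the condition $C\in\ell^2$ is exactly the admissibility of
$\{c_n\}$. By Lemma \ref{uni} and complex conjugation, both deficiency
indices are zero.

Since $d_n\le n$, we have on finite sequences
\[
(\CJ_0(\mu)C,C)\ge(\mu-1)\sum_{n\ge0}(2n+1)|C_n|^2.
\]
Hence $\CJ_0(\mu)$ has compact resolvent for $\mu>1$, and $\CJ_0(1)\ge0$.

Let $\mu\le1$. The vector $e_0=\{1,0,0,\dots\}$ is cyclic, because $d_n>0$
for $n\ge1$. If $C=(\CJ_0(\mu)-\mu z)^{-1}e_0$, then $\{2^{-1/4}c_n\}$ is
the admissible solution of \eqref{sys} with $f=1$. Therefore
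\[
\bigl((\CJ_0(\mu)-\mu z)^{-1}e_0,e_0\bigr)=C_0=\sqrt2\,g_0(z).
\]
By Lemma \ref{key} and Proposition \ref{sti}, the spectral measure of
$e_0$ has a strictly positive density on $\mu I_\mu=I_\mu$. So
$\mac(E;\CJ_0(\mu))=1$ a.e. on $I_\mu$. For $\mu=1$ there is no spectrum
below $0$, and the proof is complete. \qed

\end{document}
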